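# Higher rank lattices acting on Suslinian continua

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duchesne and Monod proved that a higher rank lattice acting on a dendrite has a finite orbit, or equivalently an invariant probability measure. We prove that an invariant measure exists on every Suslinian continuum, and even on each of its nonempty closed invariant subsets. We deduce that a finite orbit exists on every regular curve. The two conclusions cannot be merged, because every higher rank lattice acts freely on some Suslinian continuum.

## 1. Introduction

All actions are by homeomorphisms. A *continuum* is a nonempty compact connected metrizable space. It is

- a *regular curve* if it has a base of open sets with finite boundaries;
- *rational* if it has a base of open sets with countable boundaries;
- *Suslinian* if every family of pairwise disjoint nondegenerate subcontinua is countable.

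There are strict inclusions
$$\text{dendrites}\subset\text{local dendrites}\subset\text{regular curves}\subset\text{rational continua}\subset\text{Suslinian continua}.$$
The last inclusion holds because the boundaries of a countable base meet every nondegenerate subcontinuum. A local dendrite contains only finitely many circles. Regular curves include the Sierpiński triangle, the Apollonian gasket and the basilica Julia set. Suslinian continua need not be locally connected and need not contain any arc.

A *higher rank lattice* will mean a lattice $\Gamma$ in a finite product $G=\prod_i\mathbf G_i(k_i)$, where each $k_i$ is a local field and each $\mathbf G_i$ is a connected almost $k_i$-simple group of $k_i$-rank at least two. The case of one factor is the setting of [DM].

### Previously known results

Ghys [Gh] and Burger–Monod [BM] proved the finite orbit theorem for higher rank lattices acting on the circle. In the real case, Deroin and Hurtado [DH] showed that such actions have finite image.

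Duchesne and Monod proved the finite orbit theorem for dendrites and local dendrites [DM, Theorem 1.1 and Corollary 1.9]. On a dendrite, elementarity, the existence of a finite orbit and the existence of an invariant probability measure are equivalent [DM, Proposition 3.2]. Shi and Xu [SX] described these actions further for dendrites without points of infinite order.

For general groups on regular curves, Glasner and Megrelishvili [GM] proved tameness. Shi, Wang and Yu [SWY] recently classified the minimal sets that carry an invariant measure. These results do not produce an invariant measure or a finite orbit for a lattice. To my knowledge, local dendrites were the largest class in the chain above for which either was known.

### New results

**Theorem A.** *Let a higher rank lattice act on a Suslinian continuum $X$. Then every nonempty closed invariant subset of $X$ carries an invariant probability measure.*

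This follows from a stronger measure rigidity statement, Theorem 5.

**Theorem B.** *Every action of a higher rank lattice on a regular curve has a finite orbit.*

By [SWY, Theorem A], if a countable group has a finite orbit on a regular curve, then every infinite minimal set is an equicontinuous Cantor system. Theorem B makes this description unconditional for higher rank lattices.

**Theorem C.** *Every countably infinite residually finite group, and in particular every higher rank lattice, acts freely on some Suslinian continuum.*

Thus the invariant measure in Theorem A cannot be replaced by a finite orbit. Nor can "Suslinian" be replaced by "one-dimensional". Indeed, a nonamenable countable group acts on a Cantor set without an invariant probability measure [GH], and this set is closed and invariant in its cone. I do not know whether Theorem B extends to rational continua.

### Method

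We do not use bounded cohomology. As in the smooth theory of Brown, Rodriguez Hertz and Wang [BRW], we show that a measure on the suspension is invariant under enough root groups. The new ingredient is a purely topological invariance principle, Proposition 4. In it, a maximal chain of subcontinua growing from a point takes the place of a tangent line.

## 2. Suspensions

In Sections 2–4, $G$ is any locally compact second countable group and $\Gamma<G$ is a lattice. Let $m$ be the invariant probability measure on $B=G/\Gamma$.

For a compact metrizable $\Gamma$-space $Y$, put
$$E_Y=(G\times Y)/\Gamma,\qquad (g,y)\sim(g\gamma,\gamma^{-1}y).$$
This is a locally compact $G$-space with a proper projection to $B$. The probability measures on $E_Y$ that project to $m$ form a weak-\* compact convex set $\mathcal M(Y)$, on which $G$ acts continuously. We use the standard bijection between $G$-invariant elements of $\mathcal M(Y)$ and $\Gamma$-invariant probability measures on $Y$.

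Fix a Borel section $s:B\to G$. It identifies $E_Y$ with $B\times Y$ as a Borel space, with action
$$g(b,y)=(gb,\sigma(g,b)y),\qquad \sigma(g,b)=s(gb)^{-1}g\,s(b)\in\Gamma .$$
We have $\sigma(gh,b)=\sigma(g,hb)\sigma(h,b)$. Moreover, $\sigma(h,b)=e$ exactly when $hs(b)\in s(B)$. Since $s(B)$ has finite Haar measure, continuity of translation in $L^1(G)$ gives
$$m\{b:\sigma(h,b)\ne e\}\longrightarrow0\quad\text{as }h\to e. \tag{1}$$

Say that $a\in G$ *contracts* a subgroup $U$ if $a^nua^{-n}\to e$ as $n\to+\infty$ for every $u\in U$. We use Mautner's lemma: in a continuous isometric linear representation, a vector $f$ fixed by such an $a$ is fixed by $U$. Indeed, $\|uf-f\|=\|a^nua^{-n}f-f\|\to0$.

For a subgroup $L$, an $L$-invariant probability measure $\mu$ is *$L$-ergodic* if every $L$-invariant measure $\mu_1\le\mu$ is a multiple of $\mu$.

**Definition.** A subgroup $U$ *disperses* $\mu\in\mathcal M(Y)$ if for every $\eta>0$ there are $u_1,u_2,u_3\in U$ and pairwise disjoint Borel sets $C_1,C_2,C_3$ with $(u_i\mu)(C_i)>1-\eta$.

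**Lemma 1.** *Suppose that $L$ normalizes $U$ and that some $a\in L$ contracts $U$. If $\mu\in\mathcal M(Y)$ is $L$-ergodic, then $U$ either preserves or disperses $\mu$.*

*Proof.* We use the real Hilbert space $\mathcal H$ of half-densities on $E_Y$. It is the union of the spaces $L^2(\rho)$ over all finite Borel measures $\rho$, where for $\rho\ll\rho'$ we identify $f\in L^2(\rho)$ with $f\sqrt{d\rho/d\rho'}\in L^2(\rho')$. Its nonnegative vectors form a closed convex cone. They correspond bijectively to the finite measures $\rho$, and we write them as $\sqrt\rho$. The group $G$ acts on $\mathcal H$ by linear isometries. No continuity of this action is needed.

Let $\mathcal C$ be the closed convex hull of $\{\sqrt{u\mu}:u\in U\}$. It is invariant under $LU$. Its unique vector of least norm is therefore $\sqrt\rho$ for some finite $LU$-invariant measure $\rho$.

Suppose $\rho\neq0$. Then $\langle\sqrt\mu,\sqrt\rho\rangle\ge\|\sqrt\rho\|^2>0$. So the part of $\mu$ that is absolutely continuous with respect to $\rho$ is nonzero. This part is $L$-invariant, so ergodicity gives $\mu=f\rho$ with $f\in L^1(\rho)$ fixed by $L$. The action of $LU$ on $L^1(\rho)$ is isometric, and it is continuous because $C_c(E_Y)$ is dense. By Mautner's lemma, $U$ fixes $f$ and hence preserves $\mu$.

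Suppose $\rho=0$. Then $\inf_{u\in U}\langle\sqrt{u\mu},\zeta\rangle=0$ for every nonnegative $\zeta\in\mathcal H$. We can thus choose $u_1,u_2,u_3$ successively so that $\langle\sqrt{u_i\mu},\sqrt{u_j\mu}\rangle<\eta/2$ for $i\ne j$. Let $f_i$ be the density of $u_i\mu$ with respect to $\omega=\sum_j u_j\mu$. Let $C_i$ be the set where $i$ is the least index maximizing $f_i$. Then
$$(u_i\mu)(E_Y\setminus C_i)\le\sum_{j\ne i}\int_{C_j}\sqrt{f_if_j}\,d\omega<\eta .\qquad\blacksquare$$

## 3. Subcontinua and chains

Let $(X,d)$ be a nondegenerate continuum. Let $C(X)$ be the compact space of its subcontinua with the Hausdorff metric, and let $\mathcal N\subset C(X)$ be the open set of nondegenerate ones.

The next lemma is a case of the open graph dichotomy [Fe]. Covers by countably many linked families are also used in the recent preprint [IS] on entropy and Suslinian continua.

**Lemma 2.** *If $X$ is Suslinian, there is a Borel map $\iota:\mathcal N\to\mathbb N$ such that $\iota(K)=\iota(K')$ implies $K\cap K'\neq\varnothing$.*

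*Proof.* Call a family *linked* if any two of its members intersect. Disjointness is an open condition, so the closure of a linked family is linked.

Let $\mathcal O$ be the union of all open subsets of $\mathcal N$ that can be covered by countably many linked families. By second countability, $\mathcal O$ itself has such a cover.

Suppose that the Polish space $\mathcal P=\mathcal N\setminus\mathcal O$ is nonempty. No nonempty relatively open subset of $\mathcal P$ is linked, since its union with $\mathcal O$ would be a larger open set with such a cover. Hence each nonempty open subset of $\mathcal P$ contains the closures of two arbitrarily small nonempty open subsets, with every member of the first disjoint from every member of the second. Iterating gives a Cantor set of pairwise disjoint nondegenerate continua, a contradiction.

So $\mathcal N$ is covered by closed linked families $\mathcal L_1,\mathcal L_2,\dots$. Let $\iota(K)$ be the least $j$ with $K\in\mathcal L_j$. $\blacksquare$

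We recall two standard facts [IN, §§13–14].

- There is a *Whitney map*: a continuous $w:C(X)\to[0,1]$ that vanishes on singletons, is strictly increasing under inclusion, and satisfies $w(X)=1$.
- For each $x\in X$, there is a compact connected subset of $C(X)$ that is totally ordered by inclusion and contains $\{x\}$ and $X$. We call such a subset a *chain*.

The set $\Omega$ of all chains is closed in $C(C(X))$, so it is compact and metrizable. The map $w$ sends each $c\in\Omega$ homeomorphically onto $[0,1]$. Write $c(t)$ for the member of $c$ with $w(c(t))=t$. The map $(c,t)\mapsto c(t)$ has closed graph and is therefore continuous.

Homeomorphisms of $X$ act on $\Omega$. The map $\pi:\Omega\to X$ defined by $c(0)=\{\pi(c)\}$ is a continuous equivariant surjection.

Since $w$ is not invariant, we must distinguish $(\gamma c)(t)$ from the image $\gamma[c(t)]$. Both belong to the chain $\gamma c$, so one of them contains the other.

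## 4. The invariance principle

Let $\Gamma$ act on a nondegenerate Suslinian continuum $X$. Let $a\in G$, and let $\mu\in\mathcal M(X)$ be $a$-invariant.

We also write $\pi$ for the induced map $E_\Omega\to E_X$. The lifts of $\mu$ to $\mathcal M(\Omega)$ form an $a$-invariant compact convex set. It is nonempty because $\pi$ has a Borel section. By the Markov–Kakutani theorem, we can fix an $a$-invariant lift $\lambda$.

For $0<t<1$ and $n\in\mathbb Z$, define
$$A_n(t)=\big\{(b,c)\in E_\Omega:\ (\gamma c)(t)\subset\gamma[c(t)],\ \text{where }\gamma=\sigma(a^n,b)\big\}.$$
This is the Borel set on which $a^n$ does not decrease the Whitney size of $c(t)$.

If $(b,c)\notin A_n(t)$, then $c(t)\subset\gamma^{-1}[(\gamma c)(t)]$. Since $\sigma(a^{-n},a^nb)=\gamma^{-1}$, this says that $a^n(b,c)\in A_{-n}(t)$. Therefore
$$\lambda(A_n(t))+\lambda(A_{-n}(t))\ge1. \tag{2}$$

**Lemma 3.** *If $a$ contracts $U$ and $U$ disperses $\mu$, then for all sufficiently small $t>0$,*
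$$\limsup_{n\to+\infty}\lambda(A_n(t))\le 5/12 .$$

*Proof.* Put $\eta=1/12$ and take $u_i$ and $C_i$ as in the definition of dispersal. By inner regularity, we may assume that the $C_i$ are compact for the product topology on $B\times X$. There is then $\varepsilon>0$ such that
$$(b,x)\in C_i,\quad(b,x')\in C_j,\quad i\ne j\quad\Longrightarrow\quad d(x,x')>2\varepsilon. \tag{3}$$

Define
$$Z_i(t)=\big\{\xi=(b,c):\ \pi(u_i\xi)\in C_i,\ \ \operatorname{diam}\sigma(u_i,b)[c(t)]\le\varepsilon\big\}.$$
As $t\downarrow0$, these sets increase to a set of measure $(u_i\mu)(C_i)$. Fix any $t$ small enough that $\lambda(Z_i(t))>1-\eta$ for $i=1,2,3$.

Put $h_{i,n}=a^nu_ia^{-n}$, which tends to $e$, and set
$$Z_{i,n}=\{(b,c)\in Z_i(t)\cap A_n(t):\ \sigma(h_{i,n},a^nb)=e\}.$$
By (1) and the invariance of $m$,
$$\lambda(Z_{i,n})\ge\lambda(A_n(t))-\eta-o(1). \tag{4}$$
For $(b,c)\in Z_{i,n}$, the identity $a^nu_i=h_{i,n}a^n$ gives
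$$\sigma(a^n,u_ib)\,\sigma(u_i,b)=\sigma(a^nu_i,b)=\sigma(a^n,b). \tag{5}$$

Using Lemma 2, define
$$\psi:E_\Omega\to B\times\mathbb N,\qquad\psi(b,c)=\big(b,\iota(c(t))\big),$$
and put $T_{i,n}=\psi(a^nu_iZ_{i,n})$. These sets are analytic, hence universally measurable.

*The sets $T_{1,n},T_{2,n},T_{3,n}$ are pairwise disjoint.* Suppose that $\xi=(b,c)\in Z_{i,n}$ and $\xi'=(b',c')\in Z_{j,n}$ satisfy $\psi(a^nu_i\xi)=\psi(a^nu_j\xi')$. Then $u_ib=u_jb'$. Call this point $b_0$ and put $\tau=\sigma(a^n,b_0)$. Let
$$K=\sigma(u_i,b)[c(t)],\qquad K'=\sigma(u_j,b')[c'(t)].$$
By (5), the chain coordinate of $a^nu_i\xi$ is $\sigma(a^n,b)c$. Since $\xi\in A_n(t)$, its member of Whitney size $t$ is contained in $\sigma(a^n,b)[c(t)]=\tau K$. Likewise, the corresponding member for $a^nu_j\xi'$ is contained in $\tau K'$.

These two members have the same value of $\iota$, so they intersect. Hence $K\cap K'\ne\varnothing$. Now $K$ and $K'$ have diameter at most $\varepsilon$. They contain the $X$-coordinates of $\pi(u_i\xi)\in C_i$ and $\pi(u_j\xi')\in C_j$ respectively, and both of these points lie over $b_0$. By (3), $i=j$.

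*Each $T_{i,n}$ is large.* Let $G$ act on $B\times\mathbb N$ through the first coordinate. The probability measure $\kappa=\psi_*\lambda$ projects to $m$, so it has a density with respect to the product of $m$ and counting measure. By continuity of translation in $L^1$, we have $\|h\kappa-\kappa\|\to0$ in total variation as $h\to e$.

On $a^nZ_{i,n}$, the element $h_{i,n}$ does not change the chain coordinate. So $T_{i,n}=h_{i,n}\psi(a^nZ_{i,n})$, and
$$\kappa(T_{i,n})\ge\kappa\big(\psi(a^nZ_{i,n})\big)-o(1)\ge\lambda(a^nZ_{i,n})-o(1)=\lambda(Z_{i,n})-o(1).$$
Summing over $i$ and using (4), we obtain $1\ge3\big(\lambda(A_n(t))-\eta\big)-o(1)$. Since $1/3+\eta=5/12$, the lemma follows. $\blacksquare$

**Proposition 4 (invariance principle).** *Let $\Gamma$ act on a Suslinian continuum $X$. Let $L<G$ normalize the subgroups $U$ and $V$. Suppose that some $a\in L$ contracts $U$, while $a^{-1}$ contracts $V$. Then every $L$-ergodic $\mu\in\mathcal M(X)$ is invariant under $U$ or under $V$.*

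*Proof.* We may assume that $X$ is nondegenerate. If neither group preserves $\mu$, both disperse it by Lemma 1. Apply Lemma 3 to $(a,U)$ and to $(a^{-1},V)$, with the same lift $\lambda$ and the same small $t$. This gives
$$\limsup_{n\to+\infty}\big(\lambda(A_n(t))+\lambda(A_{-n}(t))\big)\le5/6,$$
contradicting (2). $\blacksquare$

## 5. Proof of Theorem A

Now let $\Gamma<G=\prod_i\mathbf G_i(k_i)$ be a higher rank lattice. Choose a maximal $k_i$-split torus $\mathbf S_i$ in each $\mathbf G_i$, and put
$$L=\prod_iZ_{\mathbf G_i}(\mathbf S_i)(k_i).$$
Let $\Sigma$ be the disjoint union of the sets of nondivisible relative roots of the factors. For $\alpha\in\Sigma$, let $U_\alpha<G$ be the root group associated with the positive multiples of $\alpha$.

We use the following standard structure theory; see [Bo, §21] and [Ma, Chapter I].

1. The group $L$ is compact modulo a central subgroup, and hence is amenable. It normalizes every $U_\alpha$.
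2. The group $G$ is generated by $L$ and the $U_\alpha$.
3. The relative root system of each factor is irreducible.
4. The group $\langle L,U_\alpha,U_{-\alpha}\rangle$ contains a representative of the reflection $s_\alpha$. It conjugates $U_\beta$ to $U_{s_\alpha\beta}$.
5. If $\chi$ is a cocharacter of $\mathbf S_i$ with $\langle\alpha,\chi\rangle>0$, and $z\in k_i$ satisfies $0<|z|<1$, then $\chi(z)$ contracts $U_\alpha$.

**Theorem 5.** *If $\Gamma$ acts on a Suslinian continuum $X$, then every $L$-invariant measure in $\mathcal M(X)$ is $G$-invariant.*

*Proof.* By facts 2 and 5 and Mautner's lemma, every $L$-fixed vector in $L^1(B,m)$ is $G$-fixed, hence constant. So $m$ is $L$-ergodic.

By the Krein–Milman theorem, it suffices to treat an extreme point $\mu$ of the set of $L$-invariant measures in $\mathcal M(X)$. Any $L$-invariant measure $\mu_1\le\mu$ projects to a multiple of $m$, so by extremality it is a multiple of $\mu$. Thus $\mu$ is $L$-ergodic. Let $H\supset L$ be its stabilizer in $G$.

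Distinct $\alpha,\beta\in\Sigma$ are not positively proportional. By fact 5, there is $a\in L$ such that $a$ contracts $U_\alpha$ and $a^{-1}$ contracts $U_\beta$. Proposition 4 shows that $H$ contains $U_\alpha$ or $U_\beta$. Hence $H$ contains all the root groups with at most one exception, say $U_\beta$.

The root system containing $\beta$ is irreducible of rank at least two. It therefore contains a nondivisible root $\alpha$ that is neither proportional nor orthogonal to $\beta$. The roots $\alpha$, $-\alpha$ and $s_\alpha\beta$ all differ from $\beta$, so their root groups lie in $H$. Fact 4 gives $U_\beta\subset H$, and fact 2 gives $H=G$. $\blacksquare$

*Proof of Theorem A.* Let $M\subset X$ be nonempty, closed and invariant. Since $L$ is amenable, it fixes a measure in $\mathcal M(M)\subset\mathcal M(X)$. By Theorem 5 this measure is $G$-invariant. It therefore corresponds to a $\Gamma$-invariant probability measure on $M$. $\blacksquare$

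## 6. Finite orbits on regular curves

Higher rank lattices have property (T) [BHV, §§1.6–1.7]. Given this and Theorem A, one can deduce Theorem B from the classification in [SWY, Theorem B]. We give a direct proof that does not depend on that classification. It uses Whyburn's classical countability argument for cut points, and is related to the finiteness of Kazhdan groups of interval exchanges [DFG].

We use the following theorem of Zimmer [Zi, Theorem 9.1.1]:

> For an ergodic probability-preserving action of a countable Kazhdan group, every measurable cocycle into a countable amenable group is cohomologous to a cocycle into a finite subgroup.

Regular curves are locally connected. In a locally connected continuum, every connected open set $V$ is arcwise connected, and each compact subset of $V$ lies in a subcontinuum of $V$ (see [Na]). For $z\in V$, the components of $V\setminus\{z\}$ are open and have $z$ in their closures. We call $z$ a *local cut point* if $V\setminus\{z\}$ is disconnected for some such $V$.

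**Proposition 6.** *Let a countable Kazhdan group $\Gamma$ act on a locally connected continuum $X$. Let $\nu$ be a nonatomic ergodic invariant probability measure. Then the set $N$ of local cut points is $\nu$-null.*

*Proof.* Fix a countable invariant base $\mathcal B$ of connected open sets, and a countable invariant dense set $D$.

*Step 1: local coordinates.* A *chart* is a triple $\chi=(V,p,q)$ with $V\in\mathcal B$ and distinct $p,q\in D\cap V$. Let $N_\chi$ be the set of $z\in V\setminus\{p,q\}$ that separate $p$ from $q$ in $V$. For such $z$, let $P_z$ and $Q_z$ be the components of $V\setminus\{z\}$ containing $p$ and $q$. Put
$$f_\chi(z)=\nu(P_z).$$

Fix an arc $J\subset V$ from $p$ to $q$, ordered in that direction. Then $N_\chi\cup\{p,q\}$ is a closed subset of $J$, since an arc from $p$ to $q$ that avoids a point also avoids a neighbourhood of it. In particular, $N=\bigcup_\chi N_\chi$ is Borel.

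If $z<z'$ in $N_\chi$, then $P_{z'}$ contains the disjoint union of $P_z$ and $[z,z')$. Hence
$$f_\chi(z')-f_\chi(z)\ge\nu([z,z')).$$
So $f_\chi$ is monotone and Borel. Since $\nu$ is nonatomic, each level set of $f_\chi$ is $\nu$-null.

Suppose that $V\setminus\{z\}$ has a third component $R$, where $z\in N_\chi$. Then $R$ misses $J$. For any other $z'\in N_\chi$, the connected set $R\cup\{z\}$ therefore lies in $P_{z'}$ or in $Q_{z'}$. Thus third components at different points are disjoint open sets. It follows that the set $Z$ of points having a third component in some chart is countable. It is also invariant.

*Step 2: changes of coordinates.* Fix a chart $\chi=(V,p,q)$ and $W\in\mathcal B$ with $\overline W\subset V$. We claim that $z\mapsto P_z\setminus W$ is locally constant on $(N_\chi\cap W)\setminus Z$.

Given $z$ in this set, choose continua $K_P\subset P_z$ and $K_Q\subset Q_z$ containing the compact sets $\{p\}\cup(\partial W\cap P_z)$ and $\{q\}\cup(\partial W\cap Q_z)$ respectively. If $z'\in N_\chi\cap W$ lies outside $K_P\cup K_Q$, then $K_P\subset P_{z'}$ and $K_Q\subset Q_{z'}$. So $P_z$ and $P_{z'}$ have the same intersection with $\partial W$. Every point of $V\setminus W$ is joined to $\partial W$ by a path in $V\setminus W$, and such a path avoids $z$ and $z'$. This proves the claim.

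In particular, $\nu(P_z\setminus W)$ takes only countably many values on that set. Let $T<\mathbb R$ be the countable group generated by all these values, for all $\chi$ and $W$, together with the numbers $\nu(W)$ for $W\in\mathcal B$. Put
$$\Lambda=\{x\mapsto\pm x+\tau:\ \tau\in T\}.$$
This is a countable solvable group.

Let $z\notin Z$ belong to both $N_\chi$ and $N_{\chi'}$, where $\chi'=(V',p',q')$. Choose $W\in\mathcal B$ with $z\in W$ and $\overline W\subset V\cap V'$. The set $W\setminus\{z\}$ is disconnected, and since $z\notin Z$ it has exactly two components. Their measures add up to $\nu(W)$. Each of $W\cap P_z$ and $W\cap P'_z$ is one of these components. Consequently
$$f_{\chi'}(z)\in\Lambda f_\chi(z). \tag{6}$$

*Step 3: property (T).* Suppose $\nu(N)>0$, so that $\nu(N)=1$. Enumerate the charts. For $z\in N\setminus Z$, put $f(z)=f_\chi(z)$, where $\chi$ is the first chart with $z\in N_\chi$. By Step 1, $f_*\nu$ is nonatomic. Since $f_{\gamma\chi}(\gamma z)=f_\chi(z)$, relation (6) gives $f(\gamma z)\in\Lambda f(z)$.

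The group $\Lambda$ acts freely outside a countable subset of $\mathbb R$. So the equation $f(\gamma z)=\beta(\gamma,z)f(z)$ defines, almost everywhere, a measurable cocycle $\beta$ into $\Lambda$. Zimmer's theorem gives a finite subgroup $\Lambda_0$ and a measurable map $\varphi:N\to\Lambda$ with
$$\varphi(\gamma z)\beta(\gamma,z)\varphi(z)^{-1}\in\Lambda_0\quad\text{almost everywhere}.$$
The function $z\mapsto\min\big(\Lambda_0\varphi(z)f(z)\big)$ is then invariant, hence essentially constant. So $f_*\nu$ is concentrated on one $\Lambda$-orbit, which is countable. This is a contradiction. $\blacksquare$

*Proof of Theorem B.* Suppose that $\Gamma$ has no finite orbit on the regular curve $X$. Then every invariant probability measure is nonatomic. By Theorem A there is such a measure $\mu$.

Call a finite set $F\subset X$ *splitting* if no component of $X\setminus F$ has full measure. Splitting sets exist: take the boundary of an open set $O$ with $\partial O$ finite and $0<\mu(O)<1$.

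Choose a splitting set of least cardinality $k\ge1$. Let $\theta<1$ be the largest measure of a component of its complement. Let $\mathcal F$ be the family of all sets $F$ with $1\le|F|\le k$ such that every component of $X\setminus F$ has measure at most $\theta$. This family is nonempty and invariant.

It is also closed in the Hausdorff metric. Indeed, a component of $X\setminus F$ of measure greater than $\theta$ contains a continuum of measure greater than $\theta$, and this continuum misses every set close to $F$. Hence $M=\bigcup_{F\in\mathcal F}F$ is nonempty, closed and invariant.

Let $z\in F\in\mathcal F$. By minimality of $k$, the complement of $F\setminus\{z\}$ has a component $V$ of full measure. The set $V\setminus\{z\}$ has full measure and misses $F$, so it is disconnected. Thus $z\in V$, and $z$ is a local cut point.

By Theorem A again, $M$ carries an invariant probability measure, and hence an ergodic one. This measure is nonatomic and concentrated on local cut points, contradicting Proposition 6. $\blacksquare$

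## 7. Proof of Theorem C

A higher rank lattice is finitely generated by property (T). It is residually finite by Malcev's theorem, applied to its projections to the factors. So it suffices to prove the statement for residually finite groups. We use an equivariant version of the classical condensation of singularities of Janiszewski and Whyburn.

Let $\Delta$ be countably infinite and residually finite. Choose nontrivial finite quotients $Q_0,Q_1,\dots$ whose kernels have trivial intersection. Let $C_n$ be the graph with vertex set $Q_n$ and one edge for each ordered pair of distinct vertices. It is connected, and $Q_n$ acts freely on it. Fix a vertex $o_n$, and a continuous map $\rho_n:(0,\infty)\to C_n$ that sends every ray $[R,\infty)$ onto $C_n$.

We construct inductively:

- a continuum $X_n$ on which $\Delta$ acts through a finite quotient, with an invariant metric $d_n$;
- an enumerated countable set $D_n\subset X_n$ meeting every nondegenerate subcontinuum;
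- a nonempty finite invariant set $F_n\subset X_n$, specified below.

Start with the trivial action on $X_0=[0,1]$ and with $D_0=\mathbb Q\cap[0,1]$.

**The inductive step.** For $g\in Q_n$, define the *sheet*
$$S_g=\big\{\big(x,\ g\rho_n(1/d_n(x,F_n))\big):\ x\in X_n\setminus F_n\big\},$$
and put
$$X_{n+1}=(F_n\times C_n)\cup\bigcup_{g\in Q_n}S_g\ \subset\ X_n\times C_n .$$
This set is invariant under the diagonal action. Let $p_n:X_{n+1}\to X_n$ be the projection. Its fibres outside $F_n$ are finite.

Each set $(F_n\times C_n)\cup S_g$ is compact and maps onto $X_n$ with connected fibres, so it is connected. Hence $X_{n+1}$ is a continuum. The sheets are pairwise disjoint, and each is open and closed in their union.

**Claim.** *If $K\subset X_{n+1}$ is a continuum, and $p_n(K)$ is nondegenerate and contains $y\in F_n$, then $K\supset\{y\}\times C_n$.*

Choose $r>0$ such that $d_n(x,F_n)=d_n(x,y)$ on the ball $B(y,r)$, and such that $p_n(K)\not\subset B(y,r)$. Suppose that for every $g$ there is $r_g\in(0,r)$ such that $K$ has no point of $S_g$ over the sphere of radius $r_g$ about $y$. Then the set
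$$(\{y\}\times C_n)\cup\bigcup_g\{(x,v)\in S_g:\ d_n(x,y)<r_g\}$$
is open, and its boundary misses $K$. But $K$ meets both this set and its complement, which is impossible.

So there is one $g$ for which $K$ has a point of $S_g$ over every sphere about $y$ of radius in $(0,r)$. Every tail of $g\rho_n$ covers $C_n$, and $K$ is closed. This proves the Claim.

Let $D_{n+1}$ be the union of $p_n^{-1}(D_n\setminus F_n)$ and a countable dense subset of $F_n\times C_n$. By the Claim, it meets every continuum with nondegenerate projection. Every other nondegenerate subcontinuum contains an open subarc of a graph $\{y\}\times C_n$ with $y\in F_n$, so it too meets $D_{n+1}$.

**The choice of $F_n$.** We require the following.

(a) If $n\ge1$, then $F_n\supset F_{n-1}\times\{o_{n-1}\}$.

(b) For each $j\le n$, the set $F_n$ contains every $x\in X_n$ whose image in $X_j$ is among the first $n$ points of $D_j$, and whose image in $X_l$ lies outside $F_l$ for all $j\le l<n$.

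These conditions involve only finitely many points, since $p_l$ has finite fibres outside $F_l$. All orbits in $X_n$ are finite, so a nonempty finite invariant set $F_n$ satisfying (a) and (b) exists.

**The limit.** The inverse limit $X=\varprojlim X_n$ is a continuum. It maps equivariantly to every $C_n$, so $\Delta$ acts freely on it.

For $y\in F_n$, let $\hat y\in X$ be the point whose $n$-th coordinate is $y$ and whose later coordinates satisfy $\hat y_{l+1}=(\hat y_l,o_l)$. It exists by (a). There are only countably many points $\hat y$.

Let $K\subset X$ be a nondegenerate continuum. Its projections $K_n$ are nondegenerate from some index $j$ on. Choose $(x_n)\in K$ with $x_j\in D_j$. By (b), we have $x_n\in F_n$ for some $n\ge j$. Put $y=x_n$. The Claim and (a) show inductively that $\hat y_l\in K_l$ for all $l\ge n$. Since $K$ is closed, $\hat y\in K$.

Thus one countable set meets every nondegenerate subcontinuum of $X$, and $X$ is Suslinian. $\blacksquare$
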